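# A short proof of binding for atoms and molecules in non-relativistic QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieb and Loss proved that the Pauli–Fierz Hamiltonian of $N$ electrons and fixed nuclei of total charge $Z>N-1$ satisfies the binding condition, and hence has a ground state, for all values of the coupling and of the ultraviolet cutoff. We give a short variational proof. Instead of localizing photons in space, we divide the photon modes between two clusters by a projection that commutes with the photon energy. The argument uses no infrared bounds and no decay estimates, and it also covers a sharp ultraviolet cutoff.

## 1. Introduction

### The model

The one-photon space is $\mathfrak h=\{f\in L^2(\mathbb R^3;\mathbb C^3):k\cdot f(k)=0\}$. Any choice of polarization vectors identifies it with $L^2(\mathbb R^3)\otimes\mathbb C^2$. Write $k=\omega\theta$ with $\omega=|k|$ and $\theta\in S^2$. On the Fock space $\mathcal F$ over $\mathfrak h$, put $\phi(f)=a(f)+a^*(f)$ and $H_f=d\Gamma(\omega)$.

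Fix $\alpha\ge0$, $g\in\mathbb R$, $\Lambda<\infty$, and a bounded measurable real cutoff function $\chi$ supported in $[0,\Lambda]$. For $x\in\mathbb R^3$ and $\mu=1,2,3$, set
$$
G_x^\mu(k)=\frac{\sqrt\alpha\,\chi(\omega)}{2\pi\sqrt\omega}\,e^{-\mathrm ik\cdot x}\,(\mathbf e_\mu-\theta_\mu\theta),\qquad
F_x^\mu(k)=-\frac{\mathrm ig}{2}\,\frac{\sqrt\alpha\,\chi(\omega)}{2\pi\sqrt\omega}\,e^{-\mathrm ik\cdot x}\,\mathbf e_\mu\times k .
$$
Thus $\phi(G_x)=\sqrt\alpha A(x)$ and $\phi(F_x)=\frac g2\sqrt\alpha B(x)$, where $A$ is the quantized vector potential and $B=\operatorname{curl}A$. Products and norms of triples include a sum over $\mu$.

With $\pi_j=p_j+\phi(G_{x_j})$, the Hamiltonian on $\bigwedge^NL^2(\mathbb R^3;\mathbb C^2)\otimes\mathcal F$ is
$$
H^V(N)=\sum_{j=1}^N\big[\pi_j^2+\sigma_j\cdot\phi(F_{x_j})+V(x_j)\big]+\sum_{i<j}W(x_i-x_j)+H_f ,
$$
defined by its quadratic form. For finitely many nuclei with charges $Z_l>0$ and positions $r_l$,
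$$
V(x)=-\kappa\sum_l\frac{Z_l}{|x-r_l|},\qquad W(x)=\frac{\kappa}{|x|},\qquad Z=\sum_l Z_l .
$$
Physically $\kappa=\alpha$, but any $\kappa>0$ is allowed. (In [LL] the factor $\alpha$ is displayed only in $W$, but the proof there measures $V$ and $W$ in the same unit.)

Let $H^0(N)$ be the same operator with $V=0$. Let $E^V(N)$ and $E^0(N)$ be the infima of the spectra. For $N=0$ the Hamiltonian is $H_f$, with the vacuum as ground state.

**Theorem 1** (Lieb–Loss [LL], for smooth $\chi$). *Let $\chi$ be smooth, or let $\chi=1_{[0,\Lambda]}$. If $1\le N<Z+1$, then for all $\alpha$, $g$ and $\Lambda$,*
$$
E^V(N)<\min_{0\le m<N}\big\{E^V(m)+E^0(N-m)\big\},\tag{1}
$$
*and $H^V(N)$ has a ground state.*

### Previous results

Without the radiation field this is Zhislin's theorem [Z]. Bach, Fröhlich and Sigal [BFS] proved existence of a ground state for small coupling. Griesemer, Lieb and Loss proved the following criterion for all couplings.

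**Theorem A** ([GLL, Theorem 2.1]). *If (1) holds, then $E^V(N)$ is an eigenvalue of $H^V(N)$.*

It is written there for the sharp cutoff, with the remark that the shape of the radial cutoff is immaterial, and it is applied to smooth cutoffs in [LL]. An auxiliary lemma in its proof was corrected in [G].

The paper [GLL] verified (1) for $N=1$ and left the general case open. The obstacle is that two clusters at distance $L$ gain a Coulomb energy of order $1/L$, while localizing their photons may cost just as much. Barbaroux, Chen and Vugalter [BCV] overcame this for $N=2$ and small coupling. Lieb and Loss [LL] settled the general case, and to my knowledge theirs is the only proof. Besides Theorem A, it uses:

- exponential decay of bound states;
- a localization of $n$ free electrons in $n$ balls, and a ground state for the resulting Dirichlet problem;
- infrared bounds on $a(k)\Phi$ and its $k$-derivative for that ground state $\Phi$, with their dependence on the radius of the balls;
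- spatial decay of the coupling functions, which requires a smooth cutoff and a suitable choice of polarization vectors;
- commutator estimates between a photon localization operator and the kinetic and field energies.

### What is new

We prove the following statement directly, using none of these tools.

**Theorem 2.** *Let $\chi$ be any cutoff function as above. If $0\le m<Z$ and $H^V(m)$ has a ground state, then*
$$E^V(m+n)<E^V(m)+E^0(n)\qquad\text{for every }n\ge1 .$$

*Proof of Theorem 1.* Use induction on $N$. Every $m<N$ satisfies $m<Z$, and $H^V(m)$ has a ground state by the induction hypothesis (the vacuum if $m=0$). Theorem 2 gives (1), and Theorem A gives a ground state of $H^V(N)$. ∎

Theorem A is the only result we quote, and it plays the same role here as in [LL]. The sharp cutoff is not covered by [LL]. Section 6 treats the more general potentials mentioned there.

### The idea

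At frequency $\omega$, an atom of radius $R$ couples appreciably to only about $(1+\omega R)^2$ multipoles. We give these modes to the atom and all other modes to the distant electrons. This division commutes with $\omega$, so the field energy splits exactly.

An electron spread over a distance $L$ has only a fraction $O((\omega L)^{-2})$ of its squared coupling in any one multipole, so it loses little. This estimate is useless for $\omega\lesssim1/L$. But such soft modes are almost constant across the atom, so the atom can give them up after a gauge transformation.

Several devices are borrowed. The use of time reversal and the suggestion to work with transverse vector fields come from [LL]. The average over translations follows [GLL, Theorem 3.1]. The gauge transformation is the Pauli–Fierz transformation, as used in [BFS, GLL]. Doubling the Fock space is familiar from [DG]. Inequality (9) below is a form of the Agmon–Hörmander trace estimate [AH].

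## 2. Notation and standard facts

Constants $C$ depend only on the parameters of the model and the number of electrons. We write $\langle H\rangle_\Psi$ for the quadratic form $\langle\Psi,H\Psi\rangle$, without normalizing $\Psi$.

**Field bounds.** Put $\|f\|_*=\|\omega^{-1/2}f\|$. Let $f$ be supported in $\omega\le\Lambda$, and let $P$ be an orthogonal projection commuting with $\omega$. Then
$$
\|a(Pf)\psi\|\le\|Pf\|_*\,\|d\Gamma(\omega P)^{1/2}\psi\|,\qquad
\|\phi(f)\psi\|\le C\|f\|_*\,\|(H_f+1)^{1/2}\psi\| .\tag{2}
$$
The first bound is the second quantization of $|Pf\rangle\langle Pf|\le\|Pf\|_*^2\,\omega P$. The second follows from the case $P=1$ and the commutation relations.

**Energy density.** We regard a vector $\Psi$ as a function of the electron positions $X$, with values in spin space $\otimes\,\mathcal F$. Set
$$
\mathcal E_\Psi(X)=\sum_j\|(\pi_j\Psi)(X)\|^2+\|(H_f+1)^{1/2}\Psi(X)\|^2,\qquad \|\Psi\|_+^2=\int\mathcal E_\Psi(X)\,dX .
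$$
By (2) and Hardy's inequality, the spin and Coulomb terms are infinitesimally form bounded relative to $\sum_j\pi_j^2+H_f$. Hence $\|\cdot\|_+$ is equivalent to the form norms of $H^V$ and $H^0$, and the form domain is $D(|p|)\cap D(H_f^{1/2})$. All states below lie in this domain.

**Translations.** The unitary $(T_a\Psi)(X)=\Gamma(e^{-\mathrm ik\cdot a})\Psi(X-a)$, where $X-a=(x_j-a)_j$, commutes with $H^0$. It satisfies $\mathcal E_{T_a\Psi}(X)=\mathcal E_\Psi(X-a)$.

**Time reversal.** The antiunitary map $(\tau f)(k)=-\overline{f(-k)}$ sends $G_x$ to $-G_x$ and $F_x$ to $-F_x$. Let $\Theta$ act as $\Gamma(\tau)$ on the photons, and as complex conjugation followed by $\prod_j\sigma_j^{(2)}$ on the electrons. Then $\Theta$ reverses the signs of $\pi_j$, $\sigma_j$ and $\phi(F_{x_j})$. It therefore preserves $\langle H^0\rangle_\Psi$, $\|\Psi(X)\|$ and $\mathcal E_\Psi(X)$.

**IMS formula.** Let $(f_t)$ be a discrete or continuous family of bounded, real, symmetric Lipschitz functions of $X$. Suppose that $\int f_t^2\,dt=1$ and that $\int|\nabla f_t|^2dt$ is bounded. For $H=H^V$ or $H^0$, and $E=\inf\operatorname{spec}H$,
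$$
\int\langle H-E\rangle_{f_t\Psi}\,dt=\langle H-E\rangle_\Psi+\int\big\||\nabla f_t|\Psi\big\|^2dt .\tag{3}
$$
This follows from $\pi_jf_t=f_t\pi_j-\mathrm i\nabla_jf_t$ and $\int f_t\nabla f_t\,dt=0$. The integrand on the left is nonnegative.

## 3. Dividing the photon modes

Let $R\ge1$ and $0<s\le\Lambda$. Let $S=1_{\{\omega<s\}}$ be the projection onto the soft modes. For $L>0$ we use the probability density
$$
w(y)=\frac{e^{-|y|/L}}{8\pi L^3},\qquad \int w(y)e^{-\mathrm ik\cdot y}\,dy=\frac1{(1+L^2|k|^2)^2}.
$$

**Lemma 3.** *There is an orthogonal projection $P$ on $\mathfrak h$ that commutes with $\omega$, satisfies $PS=0$, and has the following properties. With $Q=1-P$,*
$$
\|QG_x-SG_0\|_*+\|QF_x\|_*\le CRs^{3/2}\qquad\text{for }|x|\le R .\tag{4}
$$
*The function $b(y)=\|PG_y\|_*^2+\|PF_y\|_*^2$ satisfies*
$$
\int b(y)\,w(y-z)\,dy\le C\,\frac{R^2+s^{-1}}{L^2}\qquad\text{for all }z\in\mathbb R^3,\ L>0 .\tag{5}
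$$

*Proof.* Each of the six functions $G^\mu_x,F^\mu_x$ has the form
$$
\omega^{-1/2}c(\omega)\,e^{-\mathrm i\omega\theta\cdot x}\,t(\theta).\tag{6}
$$
Here $t$ is a tangent vector field on $S^2$ with $|t|\le1$, whose components are polynomials of degree at most $2$. The function $c$ is bounded and vanishes for $\omega>\Lambda$. For $F$ we also have $|c(\omega)|\le C\omega$. In polar coordinates,
$$
\|\omega^{-1/2}f\|_*^2=\int_0^\infty\|f(\omega\,\cdot)\|^2_{L^2(S^2)}\,d\omega .\tag{7}
$$

We let $P$ act on each sphere $|k|=\omega$ separately, as a projection $P_\omega$. For $\omega<s$ put $P_\omega=0$. For $\omega\ge s$ put
$$
d=d(\omega)=\big\lceil e\,\omega R+2\log(\omega/s)\big\rceil ,
$$
and let $P_\omega$ project onto the tangent fields whose components are polynomials of degree at most $d+2$. Polynomials of degree at most $\ell$ on $S^2$ form a space of dimension $(\ell+1)^2$, so
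$$
\operatorname{rank}P_\omega\le3(d+3)^2\le C\big(\omega^2R^2+1+\log^2(\omega/s)\big).\tag{8}
$$

*Proof of (4).* On $\omega<s$ we have $Q=S=1$. For $G$ use $|e^{-\mathrm ik\cdot x}-1|\le\omega R$, and for $F$ use $|c|\le C\omega\le C\omega R$. By (7), this region contributes at most $C\int_0^s\omega^2R^2\,d\omega\le CR^2s^3$ to the squared norms.

On $\omega\ge s$ we have $S=0$. If the exponential in (6) is replaced by its Taylor polynomial of degree $d$, the result is annihilated by $1-P_\omega$. Since $(e\omega R)^d/d!\le e^{e\omega R}$, the Taylor remainder is at most
$$
\frac{(\omega R)^{d+1}}{(d+1)!}\le\omega R\,e^{e\omega R-d}\le\frac{Rs^2}{\omega}.
$$
So this region contributes at most $C\int_s^\infty R^2s^4\omega^{-2}d\omega=CR^2s^3$.

*Proof of (5).* For a scalar function $\xi\in L^2(S^2)$,
$$
\begin{aligned}
\int w(y-z)\Big|\int_{S^2}e^{-\mathrm i\omega\theta\cdot y}\xi(\theta)\,d\theta\Big|^2dy
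&\le\iint\frac{|\xi(\theta)|\,|\xi(\theta')|}{(1+L^2\omega^2|\theta-\theta'|^2)^2}\,d\theta\,d\theta'\\
&\le\frac{\pi}{L^2\omega^2}\|\xi\|^2 .
\end{aligned}\tag{9}
$$
The last step is Schwarz's inequality, since the kernel integrates in either variable to $\pi\int_0^4(1+L^2\omega^2r)^{-2}dr\le\pi/(L\omega)^2$.

Apply (9) to $\xi=\bar u\cdot t$, and sum over $u$ in an orthonormal basis of the range of $P_\omega$. By (7) and (8),
$$
\int b(y)\,w(y-z)\,dy\le\frac C{L^2}\int_s^\Lambda\frac{\operatorname{rank}P_\omega}{\omega^2}\,d\omega\le C\,\frac{R^2+s^{-1}}{L^2}.\qquad\blacksquare
$$

## 4. Gluing two states

Let $N=m+n$. Denote the positions of the $m$ inner electrons by $X=(x_i)$, and those of the $n$ outer electrons by $Y=(y_j)$. The interaction between the clusters is
$$
I(X,Y)=\sum_{j=1}^n\Big[V(y_j)+\sum_{i=1}^mW(x_i-y_j)\Big].
$$
Take $P$, $Q$ and $b$ from Lemma 3, and suppose that $\eta:=Rs^{3/2}\le1$.

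**Lemma 4.** *Let $\Psi$ be a normalized $m$-electron state supported where all $|x_i|\le R$. Let $\Phi$ be an $n$-electron state supported where all $|y_j|\ge2R$. Then*
$$
\begin{aligned}
E^V(N)\|\Phi\|^2\le{}&\langle H^V(m)\rangle_\Psi\|\Phi\|^2+\langle H^0(n)\rangle_\Phi+\langle I\rangle_{\Psi\otimes\Phi}\\
&+C\|\Psi\|_+^2\int\Big(\eta+\sum_jb(y_j)\Big)\mathcal E_\Phi(Y)\,dY .
\end{aligned}\tag{10}
$$

*Proof.* The photons of $\Psi\otimes\Phi$ live in $\mathcal F\otimes\mathcal F$, the Fock space over $\mathfrak h\oplus\mathfrak h$. Subscripts $1$ and $2$ on $\phi$ and $d\Gamma$ refer to the two factors.

**Step 1: the physical field.** We take the physical field to consist of the $P$-modes of the first factor and the $Q$-modes of the second. Precisely, conjugate $H^V(N)\otimes1$ by the second quantization of the unitary
$$\begin{pmatrix}P&Q\\Q&P\end{pmatrix}\quad\text{on }\mathfrak h\oplus\mathfrak h .$$
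Since $P$ commutes with $\omega$, the result $\widetilde H$ is obtained from $H^V(N)$ by the substitutions
$$
\phi(f)\to\phi_1(Pf)+\phi_2(Qf),\qquad H_f\to d\Gamma_1(\omega P)+d\Gamma_2(\omega Q).
$$
By construction, $\widetilde H\ge E^V(N)$ on vectors antisymmetric in all $N$ electrons.

The same bound holds on vectors that are antisymmetric in each cluster separately and supported where all $|x_i|\le R$ and all $|y_j|\ge2R$. Indeed, the antisymmetrization of such a vector is a sum of $\binom Nm$ permuted copies with disjoint supports. The copies have equal norms and energies, and there are no cross terms because $\widetilde H$ is local in the electron positions.

**Step 2: a gauge transformation.** Put
$$
\delta(f)=\phi_2(f)-\phi_1(f),\qquad h=\sum_{i=1}^mx_i\cdot SG_0,\qquad U=e^{-\mathrm i\delta(h)} .
$$
We use the Weyl relations
$$
\begin{aligned}
e^{-\mathrm i\phi(h)}\phi(f)e^{\mathrm i\phi(h)}&=\phi(f)+2\operatorname{Im}\langle h,f\rangle,\\
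e^{-\mathrm i\phi(h)}d\Gamma(T)e^{\mathrm i\phi(h)}&=d\Gamma(T)+\phi(\mathrm iTh)+\langle h,Th\rangle .
\end{aligned}
$$
The functions $SG_0^\mu$, $G^\mu_x$ and $F^\mu_x$ all satisfy $\tau f=-f$, so their mutual inner products are real. Also $Ph=0$ and $Qh=h$. Hence the three components of $\delta(SG_0)$ commute, and $U$ commutes with every vector potential and magnetic field in $\widetilde H$. Conjugation by $U$ therefore has just two effects:

- each inner momentum $p_i$ becomes $U^*p_iU=p_i-\delta(SG_0)$;
- the field energy acquires the terms $-\phi_2(\mathrm i\omega h)+\|\omega^{1/2}h\|^2$.

Since $X$ is bounded on the support of $\Psi$, the vector $U(\Psi\otimes\Phi)$ has finite energy. Step 1 gives
$$
E^V(N)\|\Phi\|^2\le\langle U^*\widetilde HU\rangle_{\Psi\otimes\Phi}.
$$

**Step 3: expansion.** Let $H^V(m)$ and $\pi_i$ be formed with the first field, and $H^0(n)$ and $\pi_j$ with the second. Put $f_x=QG_x-SG_0$. In $U^*\widetilde HU$, the kinetic momenta and magnetic fields are
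$$
\begin{aligned}
\text{inner:}&\qquad \pi_i+\delta(f_{x_i}),&&\phi_1(F_{x_i})+\delta(QF_{x_i}),\\
\text{outer:}&\qquad \pi_j-\delta(PG_{y_j}),&&\phi_2(F_{y_j})-\delta(PF_{y_j}).
\end{aligned}
$$
Expanding the squares gives, as quadratic forms,
$$U^*\widetilde HU=H^V(m)+H^0(n)+I+K_1+K_2+K_3+K_4,$$
where
$$
\begin{aligned}
K_1&=\sum_i\big[2\operatorname{Re}\pi_i\cdot\delta(f_{x_i})+\delta(f_{x_i})^2+\sigma_i\cdot\delta(QF_{x_i})\big]\\
&\qquad-\phi_2(\mathrm i\omega h)+\|\omega^{1/2}h\|^2-d\Gamma_1(\omega Q),\\
K_2&=\sum_j\delta(PG_{y_j})^2,\\
K_3&=\sum_j\big[2\operatorname{Re}\pi_j\cdot\phi_1(PG_{y_j})+\sigma_j\cdot\phi_1(PF_{y_j})\big],\\
K_4&=-\sum_j\big[2\operatorname{Re}\pi_j\cdot\phi_2(PG_{y_j})+\sigma_j\cdot\phi_2(PF_{y_j})\big]-d\Gamma_2(\omega P).
\end{aligned}
$$

**Step 4: the four errors.** We bound their expectations in $\Psi\otimes\Phi$ from above.

*The term $K_1$.* On the support of $\Psi$, (4) gives $\|f_{x_i}\|_*+\|QF_{x_i}\|_*\le C\eta$. Also $\|\omega h\|_*=\|\omega^{1/2}h\|\le CRs^{3/2}=C\eta$. Drop $-d\Gamma_1(\omega Q)\le0$, and use (2) and $\eta\le1$. This gives
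$$\langle K_1\rangle\le C\eta\,\|\Psi\|_+^2\|\Phi\|_+^2 .$$

*The term $K_2$.* Applying (2) at each $Y$ gives
$$\langle K_2\rangle\le C\|\Psi\|_+^2\int\sum_jb(y_j)\,\mathcal E_\Phi(Y)\,dY .$$

*The term $K_3$.* The functions $\mathcal A(y)=\langle\phi(PG_y)\rangle_\Psi$ and $\mathcal B(y)=\langle\phi(PF_y)\rangle_\Psi$ are real and bounded, and
$$
\langle K_3\rangle=\sum_j\big\langle2\operatorname{Re}\pi_j\cdot\mathcal A(y_j)+\sigma_j\cdot\mathcal B(y_j)\big\rangle_\Phi .
$$
Replacing $\Phi$ by $\Theta\Phi$ changes the sign of this expression and leaves every term of (10) unchanged. So we may assume that $\langle K_3\rangle\le0$.

*The term $K_4$.* Here the field energy of the modes that $\Phi$ gives up absorbs the linear terms. Since $\operatorname{div}_yPG_y=0$, the commutation relations give
$$\pi_j\cdot a^*(PG_{y_j})=a^*(PG_{y_j})\cdot\pi_j+\|PG_{y_j}\|^2 .$$
Consequently
$$
\begin{aligned}
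\langle K_4\rangle=-\sum_j\Big[&4\operatorname{Re}\langle\pi_j\Phi,a(PG_{y_j})\Phi\rangle+2\operatorname{Re}\langle\sigma_j\Phi,a(PF_{y_j})\Phi\rangle\\
&+2\big\langle\|PG_{y_j}\|^2\big\rangle_\Phi\Big]-\langle d\Gamma(\omega P)\rangle_\Phi .
\end{aligned}
$$
This holds for smooth $\Phi$ with finitely many photons, and it extends to the form domain by (2). The term with $\|PG_{y_j}\|^2$ has a favorable sign and can be dropped. With $r(Y)=\|d\Gamma(\omega P)^{1/2}\Phi(Y)\|$, the first bound in (2) yields
$$
\begin{aligned}
\langle K_4\rangle&\le\int\Big[C\Big(\sum_jb(y_j)\,\mathcal E_\Phi(Y)\Big)^{1/2}r(Y)-r(Y)^2\Big]dY\\
&\le C\int\sum_jb(y_j)\,\mathcal E_\Phi(Y)\,dY .
\end{aligned}
$$

Adding the four bounds and using $\|\Psi\|_+\ge1$ proves (10). ∎

## 5. Proof of Theorem 2

Let $N=m+n$. Fix $\varepsilon>0$ with $16n\varepsilon^3\le1$, and set
$$
R=\varepsilon^3\sqrt L,\qquad s=\frac1{\varepsilon L}.
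$$
We let $L\to\infty$ at fixed $\varepsilon$. All estimates below hold for $L$ large enough, depending on $\varepsilon$. The constants $C$ do not depend on $\varepsilon$ or $L$.

With these choices $\eta=\varepsilon^{3/2}/L$ and $(R^2+s^{-1})/L^2=(\varepsilon^6+\varepsilon)/L$. So (5) gives
$$
\eta+\sup_z\int b(y)\,w(y-z)\,dy\le\frac{C\varepsilon}L .\tag{11}
$$
Let $\beta:[0,\infty)\to[0,\pi/2]$ equal $0$ on $[0,1]$, equal $\pi/2$ on $[2,\infty)$, and be linear in between.

**The inner state.** Let $\Psi_0$ be a normalized ground state of $H^V(m)$. Let $\Psi$ be the normalization of $\cos\big(\beta(2|X|/R)\big)\Psi_0$; for $m=0$ take the vacuum. It is supported in $|X|\le R$, and the normalizing factor tends to $1$. Apply (3) to the cosine and the corresponding sine, and drop the sine term on the left. This gives
$$
\langle H^V(m)\rangle_\Psi-E^V(m)\le\frac C{R^2}\big\|1_{\{|X|\ge R/2\}}\Psi_0\big\|^2=o(1/L).\tag{12}
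$$
In particular $\|\Psi\|_+\le C$.

**The outer states.** Choose any normalized $\Phi_0$ with $\langle H^0(n)\rangle_{\Phi_0}\le E^0(n)+L^{-2}$. Then $\|\Phi_0\|_+\le C$. Define
$$
u(Y)=\Big(\frac1n\sum_{j=1}^nw(y_j)\Big)^{1/2},\qquad
\vartheta(Y)=\beta\Big(\frac{\min_j|y_j|}{\varepsilon L}\Big),
$$
and put $v=u\sin\vartheta$ and $\tilde v=u\cos\vartheta$. For every $Y$ we have $\int u(Y+a)^2da=1$. Since $|\nabla u|\le u/(2L)$,
$$
|\nabla v|^2+|\nabla\tilde v|^2=|\nabla u|^2+u^2|\nabla\vartheta|^2\le\frac{Cu^2}{(\varepsilon L)^2}.\tag{13}
$$
For $a\in\mathbb R^3$ let
$$
\Phi_a=v\,T_a\Phi_0=T_a\big(v(\cdot+a)\Phi_0\big).
$$
This state is supported where all $|y_j|\ge\varepsilon L\ge2R$, and $\int\|\Phi_a\|^2da\le1$. We apply Lemma 4 to $\Psi$ and $\Phi_a$, and integrate over $a$. Three terms remain to be estimated.

**The energy of the outer states.** Apply (3) to $\Phi_0$ and the family consisting of all $v(\cdot+a)$ and $\tilde v(\cdot+a)$. Drop the $\tilde v$ terms on the left. By translation invariance and (13),
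$$
\int\langle H^0(n)-E^0(n)\rangle_{\Phi_a}\,da\le\frac1{L^2}+\frac C{(\varepsilon L)^2}=o(1/L).\tag{14}
$$

**The gluing error.** Since $v^2+|\nabla v|^2\le Cu^2$, we have $\mathcal E_{\Phi_a}(Y+a)\le Cu(Y+a)^2\,\mathcal E_{\Phi_0}(Y)$. Hence, by (11),
$$
\begin{aligned}
&\iint\Big(\eta+\sum_jb(y_j)\Big)\mathcal E_{\Phi_a}(Y)\,dY\,da\\
&\quad\le C\int\mathcal E_{\Phi_0}(Y)\Big[\eta+\frac1n\sum_{j,l=1}^n\int b(y_j+a)\,w(y_l+a)\,da\Big]dY
\le\frac{C\varepsilon}L .
\end{aligned}\tag{15}
$$
Because (11) is uniform in $z$, we need no information about the relative positions of the outer electrons.

**The Coulomb gain.** Put $\gamma=\kappa(Z-m)/2>0$. We have $\varepsilon L\to\infty$ and $R/(\varepsilon L)\to0$. So on the support of $\Psi\otimes\Phi_a$,
$$
I(X,Y)\le-\gamma\sum_j|y_j|^{-1}.\tag{16}
$$
Fix $Y$. Let $\Omega_j$ be the set of $a$ such that $|y_j+a|\le L$ and $|y_l+a|\ge2\varepsilon L$ for all $l=1,\dots,n$. Its volume is at least $\frac{4\pi}3L^3(1-8n\varepsilon^3)\ge\frac{2\pi}3L^3$. For $a\in\Omega_j$,
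$$
\frac{v(Y+a)^2}{|y_j+a|}\ge\frac{w(y_j+a)}{nL}\ge\frac1{8\pi e\,nL^4}.
$$
Therefore
$$
\int\langle I\rangle_{\Psi\otimes\Phi_a}\,da
\le-\gamma\int\|\Phi_0(Y)\|^2\sum_j\int_{\Omega_j}\frac{v(Y+a)^2}{|y_j+a|}\,da\,dY
\le-\frac\gamma{12e\,L}.\tag{17}
$$

**Conclusion.** Inserting (12), (14), (15) and (17) into the integral of (10), we obtain
$$
\big(E^V(N)-E^V(m)-E^0(n)\big)\int\|\Phi_a\|^2da\le\frac1L\Big(-\frac\gamma{12e}+C\varepsilon+o(1)\Big).
$$
Choose first $\varepsilon$ small and then $L$ large. The right side is then negative, so $E^V(N)<E^V(m)+E^0(n)$. ∎

## 6. More general potentials

Lieb and Loss remark that only the Coulomb tails of the spherically averaged potentials matter. The same is true of the present proof.

Let $V$ and $W$ be potentials admitted in [GLL]. In particular, their negative parts are infinitesimally form bounded relative to $-\Delta$ and vanish at infinity. Let $W$ be radial, as the rotation argument of [LL] also requires. Writing $\overline V$ for the spherical average of $V$, suppose that
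$$
\overline V(x)\le-\frac{\kappa Z}{|x|},\qquad W(x)\le\frac\kappa{|x|}\qquad\text{for large }|x| .
$$

The form domain now also requires the positive parts of the potentials to have finite expectation. Lemma 4 and its proof are unchanged; the lemma is trivial if $\langle I\rangle=+\infty$. The explicit Coulomb form was used only in (16).

Since $H^0(n)$ is rotation invariant, we can carry out Section 5 for every rotated copy of $\Phi_0$ and average over $SO(3)$. The function $v$ is rotation invariant. So the rotation average of $\int\|\Phi_a(Y)\|^2da$ is invariant under simultaneous rotations of the $y_j$, and $V$ may be replaced by $\overline V$ in $I$. After this replacement (16) holds again, and so does the averaged form of (17). This proves Theorems 1 and 2 for these potentials.

## References

[AH] S. Agmon and L. Hörmander, *Asymptotic properties of solutions of differential equations with simple characteristics*, J. Analyse Math. **30** (1976), 1–38.

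[BCV] J.-M. Barbaroux, T. Chen and S. Vugalter, *Binding conditions for atomic N-electron systems in non-relativistic QED*, Ann. Henri Poincaré **4** (2003), 1101–1136; arXiv:math-ph/0304019.

[BFS] V. Bach, J. Fröhlich and I. M. Sigal, *Spectral analysis for systems of atoms and molecules coupled to the quantized radiation field*, Comm. Math. Phys. **207** (1999), 249–290.

[DG] J. Dereziński and C. Gérard, *Asymptotic completeness in quantum field theory. Massive Pauli–Fierz Hamiltonians*, Rev. Math. Phys. **11** (1999), 383–450.

[G] M. Griesemer, *Exponential decay and ionization thresholds in non-relativistic quantum electrodynamics*, J. Funct. Anal. **210** (2004), 321–340; arXiv:math-ph/0206024.

[GLL] M. Griesemer, E. H. Lieb and M. Loss, *Ground states in non-relativistic quantum electrodynamics*, Invent. Math. **145** (2001), 557–595; arXiv:math-ph/0007014.

[LL] E. H. Lieb and M. Loss, *Existence of atoms and molecules in non-relativistic quantum electrodynamics*, Adv. Theor. Math. Phys. **7** (2003), 667–710; arXiv:math-ph/0307046.

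[Z] G. M. Zhislin, *A study of the spectrum of the Schrödinger operator for a system of several particles*, Trudy Moskov. Mat. Obšč. **9** (1960), 81–120.
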